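\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}_\kappa}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bits}{\{0,1\}}

\begin{document}

\title{FKN and Kindler--Safra theorems for arbitrary multislices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the Boolean functions on a multislice which are $\epsilon$-close to degree $d$, with constants that depend neither on the number of colours nor on their weights. For $d=1$ we obtain the optimal leading constants. For general $d$, such a function agrees with a degree $d$ function outside a set of measure $O(\epsilon)$, and is $O(\epsilon^{1/(2d)})$-close to a decision tree of depth $O(d^6)$. We also find the optimal exponent for trees of bounded depth.

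On the symmetric group, we show that such a function is close to a Boolean degree $d$ function, and that for $d\ge3$ the distance is not bounded by any power of $\epsilon$. This proves a conjecture of Dafni, Filmus, Lifshitz, Lindzey and Vinyals, and refutes a quantitative version of it due to Filmus.
\end{abstract}

\section{Introduction}

Friedgut, Kalai and Naor~\cite{FKN} proved that a Boolean function on $\bits^n$ with Fourier weight $\epsilon$ above level $1$ is $O(\epsilon)$-close to a dictator. Kindler and Safra~\cite{KS} proved the analogue for every degree $d$, with Boolean degree $d$ functions in the role of dictators. Versions of both theorems are known on the slice~\cite{Fil16,KK} and on the biased cube~\cite{DFH}.

The \emph{multislice} $\U$ is the set of words $u\in[\ell]^n$ in which each colour $i$ appears exactly $\kappa_i\geq1$ times. It is the slice when $\ell=2$, and the symmetric group $S_n$ when $\ell=n$. We call it \emph{$\rho$-balanced} if $\kappa_i\ge\rho n$ for all $i$. A \emph{cell} is a pair $(a,i)$ consisting of a position and a colour, and $x_{ai}$ is the indicator of $u_a=i$. A function has \emph{degree $d$} if it is a polynomial of degree at most $d$ in these variables. We write $F^{>d}$ for the part of $F$ orthogonal to all such functions.

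Filmus~\cite{Fil20} proved an FKN theorem for $\rho$-balanced multislices with $\ell,\rho$ fixed and $n$ large. His error bounds are $\epsilon+O_{\ell,\rho}(\epsilon^2)$ for degree $1$ functions which are nearly Boolean, and $4\epsilon+O_{\ell,\rho}(\epsilon^2)$ for Boolean functions which are nearly of degree $1$. He later proved an FKN theorem on $S_n$ with error $O(\epsilon)$~\cite{Fil21}. There dictators no longer suffice, and one needs unions of mostly disjoint cells. For higher degree on $S_n$, the corresponding statements were left as conjectures~\cite{DFLLV,Fil21}.

Our first theorem covers all multislices, and has optimal leading constants. A \emph{dictator} is a function of the colour of one position, or of the position of one colour of weight $1$.

\begin{theorem}\label{thm:fkn}
The following hold on every multislice, with absolute constants.
\begin{enumerate}[(a)]
\item If $f$ has degree $1$ and $\E[\dist(f,\bits)^2]\le\epsilon$, then $\|f-g\|^2\le\epsilon+O(\epsilon^{3/2})$ for some integer-valued $g$ of degree $1$.
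\item If $F$ is Boolean and $\|F^{>1}\|^2\le\epsilon$, then there is a sum $N=\sum_{(a,i)\in\cC}x_{ai}$ with $\E[N(N-1)]=O(\epsilon)$ such that $F$ or $1-F$ differs from $\min(N,1)$ with probability at most $2\epsilon+O(\epsilon^{3/2})$.
\item If the multislice is $\rho$-balanced and $\epsilon\le c\rho^2$, for a small constant $c>0$, then a Boolean dictator approximates $f$ with error $\epsilon+O(\epsilon^2)$, and a Boolean dictator approximates $F$ with error $\epsilon+O(\epsilon^{3/2}/\sqrt\rho)$.
\end{enumerate}
The term $\epsilon^{3/2}$ in (a) and the factor $2$ in (b) cannot be improved.
\end{theorem}

Part (b) is a characterization up to constants, since $\|N-\min(N,1)\|^2\le\E[N(N-1)]$. Part (c) contains the main theorem of~\cite{Fil20}, which is trivial for $\epsilon>c\rho^2$, and it lowers the factor $4$ to $1$. Our second theorem treats all degrees.

\begin{theorem}\label{thm:ks}
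Let $d\ge1$ and $M=1!\,2!\cdots d!$. On every multislice, if $f$ has degree $d$ and $\E[\dist(f,\bits)^2]\le\epsilon$, then $\|f-g\|^2=O_d(\epsilon)$ for some $g$ of degree $d$ with values in $\frac1M\Z$.

In particular, if $F$ is Boolean and $\|F^{>d}\|^2\le\epsilon$, then $\|F-g\|^2$ and $\Pr[F\ne g]$ are $O_d(\epsilon)$ for such a function $g$. If the multislice is $\rho$-balanced and $\epsilon\le c_d\rho^{4d}$, for a suitable $c_d>0$, then $g$ is Boolean.
\end{theorem}

As in~\cite{Fil21,DFH}, we work by restricting to random Boolean cubes. The idea of rounding differences taken with respect to a reference row and column comes from the degree $1$ argument in~\cite{Fil21}.

\subsection{Application to decision trees}

A \emph{decision tree} may ask for the colour of a position, or for all positions of a colour. Its \emph{depth} is the largest number of positions revealed along a branch. On $S_n$ the queries are $\pi(a)$ and $\pi^{-1}(i)$, as in~\cite{DFLLV}.

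Following Dinur, Filmus and Harsha~\cite{DFH}, let $m_d$ be the largest $m$ for which some univariate polynomial $P$ of degree at most $d$ has $P(0),\dots,P(m-1)\in\bits$ and $P(0)\ne P(1)$. Interpolation gives $m_d\geq d+1$, and counting the roots of $P(P-1)$ gives $m_d\le2d$.

\begin{theorem}\label{thm:tree}
Let $F$ be a Boolean function on any multislice, with $\|F^{>d}\|^2\le\epsilon$.
\begin{enumerate}[(a)]
\item $F$ is $O_d(\epsilon^{1/(2d)})$-close to a decision tree of depth $O(d^6)$.
\item $F$ is $O_d(\epsilon^{1/m_d})$-close to a decision tree of depth $O_d(1)$. The exponent $1/m_d$ is optimal.
\end{enumerate}
\end{theorem}

For $\epsilon=0$ on $S_n$, part (a) improves the depth $O(d^8)$ of~\cite{DFLLV}, which is the bound recorded in~\cite{FI}. The proof is a robust form of the Nisan--Smolensky argument (see~\cite{BdW}), in which each round of queries lowers the degree. The idea of making such arguments robust is mentioned in~\cite{DFLLV}. The Ramsey argument and the example behind part (b) are adapted from~\cite{DFH}, where $m_d$ governs approximation by constants on the biased cube.

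\subsection{Application to the symmetric group}

Dafni et al.~\cite{DFLLV} conjectured that a Boolean function on $S_n$ which is close to degree $d$ is close to a decision tree of depth $\mathrm{poly}(d)$, and perhaps even to a Boolean degree $d$ function. Theorem~\ref{thm:tree} proves the first statement. Filmus~\cite[Conjecture 1.8]{Fil21} conjectured the second with error $O(\epsilon)$, provided that $1/3\le\E[F]\le2/3$. We show that the second statement is true, but not at this rate.

\begin{theorem}\label{thm:sn}
\leavevmode
\begin{enumerate}[(a)]
\item For all $d$ and $\delta>0$ there is $\epsilon>0$ such that for all $n$, every Boolean $F$ on $S_n$ with $\|F^{>d}\|^2\le\epsilon$ is $\delta$-close to a Boolean degree $d$ function.
\item Let $d\ge2$. For arbitrarily small $\epsilon>0$ there are $n$ and a Boolean $F$ on $S_n$, with $1/3\le\E[F]\le2/3$ and $\|F^{>d}\|^2\le\epsilon$, whose distance from every Boolean degree $d$ function is $\Omega(\sqrt\epsilon)$. For $d\ge3$, the distance can be made at least $\exp(-O_d(\sqrt{\log(1/\epsilon)}))$.
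\end{enumerate}
\end{theorem}

We leave two questions open. The first is whether Theorem~\ref{thm:ks} holds with $M=1$ for $d\ge2$, as it does on the biased cube~\cite{DFH}. The second is whether Theorem~\ref{thm:sn}(a) holds on all multislices.

\subsection*{Preliminaries}

Multislices carry the uniform measure, and $f,g$ are \emph{$\epsilon$-close} if $\|f-g\|^2\le\epsilon$. A cell is \emph{present} in $u$ if $x_{ai}(u)=1$. Its \emph{mass} is $p_i=\kappa_i/n$. For $\sigma\in S_n$, the point $u^\sigma$ has colour $u_{\sigma(a)}$ in position $a$. We write $t_+=\max(t,0)$, and $(n)_k$ for the falling factorial.

The notations $A\lesssim B$ and $A=O(B)$ hide constants that may depend on $d$, but never on the multislice. In bounds on the depth of a tree, the dependence on $d$ is always shown.

\section{Degree $d$ functions}

\subsection{Spectral decomposition}

Functions on $\U$ decompose into isotypical components $V^\lambda$ of $S_n$; see~\cite{Sagan} for the representation theory used here. Let $f^{=k}$ be the projection of $f$ to the components with $\lambda_1=n-k$. Degree $d$ functions are spanned by the functions fixed by a conjugate of $S_{n-d}$. By the branching rule, they are exactly the functions with $f^{=k}=0$ for all $k>d$.

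For a tuple $T=(\sigma_1,\dots,\sigma_k)$ of permutations with disjoint supports, put $\sigma_I=\prod_{t\in I}\sigma_t$ and
\[
 \partial_Tf(u)=\sum_{I\subseteq[k]}(-1)^{|I|}f(u^{\sigma_I}).
\]
Random transpositions have spectral gap $2/(n-1)$~\cite{DS}. Hence for a random transposition $\tau$,
\begin{equation}\label{eq:poincare}
 \Var[f]\le n\E[(\partial_\tau f)^2].
\end{equation}
We also need a version for higher levels.

\begin{lemma}\label{lem:level}
If $n\ge2k$ and $T$ consists of $k$ random disjoint transpositions, then $\|f^{=k}\|^2\le n^k\E[(\partial_Tf)^2]$.
\end{lemma}
\begin{proof}
The operator $P_T=2^{-k}\partial_T$ is an orthogonal projection. Its average over $T$ is central, and so acts on $V^\lambda$ as the rank of $P_T$ on the irreducible $S^\lambda$, divided by $\dim S^\lambda$.

Suppose that $\lambda_1=n-k$. A standard tableau is determined by its entries below the first row, so $\dim S^\lambda\le n^k$. Since $n\ge2k$, we can remove from $\lambda$ in succession $k$ vertical strips of size $2$, each having one box in the first row. By Pieri's rule the rank is therefore positive. Thus $\E[(\partial_Tf)^2]=4^k\langle f,\E[P_T]f\rangle\ge n^{-k}\|f^{=k}\|^2$.
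\end{proof}

\subsection{Cubes}

A point $u$ and permutations $\sigma_1,\dots,\sigma_r$ with disjoint supports span a \emph{cube} with vertices $u^{\sigma_I}$, which we identify with $\bits^r$. Each $x_{ai}$ depends on at most one coordinate of the cube. Hence degree $d$ functions restrict to degree $d$ polynomials. We use four facts about a degree $d$ polynomial $\phi$ on $\bits^r$.
\begin{enumerate}[(C1)]
\item Some Boolean $G$ of degree $d$ has $\|\phi-G\|^2\lesssim\E[\dist(\phi,\bits)^2]$. This is the Kindler--Safra theorem~\cite{KS,KK}, in the form stated in~\cite{DFH}, applied to the rounding of $\phi$.
\item If $\phi$ is Boolean, then it depends on at most $d2^{d-1}$ coordinates and has sensitivity at most $2d^2$~\cite{NS}.
\item If $\phi\ne0$, then $\phi$ is nonzero on at least a $2^{-d}$ fraction of the cube, and at some point of weight at most $d$.
\item The iterated differences satisfy $\sum_{|I|=k}\|\partial_I\phi\|^2=4^k\sum_S\binom{|S|}{k}\hat\phi(S)^2\lesssim\|\phi\|^2$.
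\end{enumerate}

For $s\in\{2,3\}$, a \emph{random $s$-cube} is spanned by a uniform point and $\lfloor n/s\rfloor$ random disjoint $s$-cycles.

\begin{lemma}\label{lem:cube}
Let $n\ge3d$, $0\le k\le d$ and $s\in\{2,3\}$. Let $T$ consist of $k$ random disjoint $s$-cycles. Suppose that $f$ has degree $d$, and put $\beta=\E[\dist(f,\bits)^2]$.
\begin{enumerate}[(a)]
\item $n^k\E[(\partial_Tf)^2]\lesssim\|f\|^2$.
\item $n^k\E[\dist(\partial_Tf,\Z)^2]\lesssim\beta$.
\item If $\phi$ is the restriction of $f$ to a random $s$-cube and $\Sigma=\sum_{|I|=k}(\partial_I\phi(0))^2$, then $\E[(\Sigma-K)_+]\lesssim\beta$ for some $K=K(d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Moving the base point to the vertex $u^{\sigma_I}$, and inverting the cycles in $I$, preserves the distribution of the cube. So we may evaluate all differences at a random vertex instead of at $0$. There are $\Theta(n^k)$ sets $I$ of size $k$, and (a) follows from (C4).

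Write $\phi=G+\psi$ as in (C1). The differences of $G$ are integers, and by (C2) the sum of their squares is bounded at every vertex. By (C4), the average of $\sum_{|I|=k}\|\partial_I\psi\|^2$ is $O(\beta)$. This gives (b) and (c).
\end{proof}

\subsection{Boxes}

A \emph{tensor} is a real function on $k$-tuples of cells. Fix a polynomial of degree at most $k$ representing $f$, with distinct positions in each monomial. Its \emph{top tensor} $c$ is the symmetric tensor listing the coefficients of degree $k$. For $T=(\sigma_1,\dots,\sigma_k)$, let $\theta_t$ be the formal sum of the cells present in $u$, minus those present in $u^{\sigma_t}$. Only monomials meeting the supports of all the $\sigma_t$ survive $\partial_T$. So, extending $c$ multilinearly,
\begin{equation}\label{eq:top}
 \partial_Tf(u)=c(\theta_1,\dots,\theta_k).
\end{equation}

A \emph{box} is a pair $B=(v,v')$ of tuples $v=((a_t,i_t))_{t\le k}$ and $v'=((a'_t,i'_t))_{t\le k}$. Its $4^k$ \emph{corners} are obtained by taking each position and each colour either from $v$ or from $v'$. For any tensor $c$, let $\Box c(B)$ be the alternating sum of $c$ over the corners, with sign $+$ at $v$.

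A tuple or a box is \emph{feasible} if its cells have distinct positions and are all present in some point. The corners of a feasible box are feasible. A point $u$ and disjoint transpositions $T=((a_t\;a'_t))_t$ determine a feasible box $B$, and~\eqref{eq:top} reads $\partial_Tf(u)=\Box c(B)$.

Let $\mu$ be the product measure on tuples and boxes in which each cell $(a,i)$ has probability $p_i/n$. If colour $i$ appears $k_i$ times in a feasible box $B$, then a random pair $(u,T)$ produces $B$ with probability
\begin{equation}\label{eq:box}
 \frac{\prod_i(\kappa_i)_{k_i}}{(n)_{2k}^2}=\Theta(\mu(B)).
\end{equation}

\section{FKN theorem}

We prove Theorem~\ref{thm:fkn} by starting with a crude approximation and rounding its error three times. All constants in this section are absolute.

\subsection{Rounding}

\begin{lemma}\label{lem:small}
Let $n\ge4$ and $h=c_0+\sum c_{ai}x_{ai}$, where $\sum p_ic_{ai}^2\le\eta$ and $\E[h]^2\le\eta$. Then $\E[h^4]\lesssim\eta^2+\sum p_ic_{ai}^4$. If all $|c_{ai}|\le1/2$, then
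\[
 \|h\|^2\le\E[\dist(h,\Z)^2]+O(\eta^{3/2}).
\]
If all $|c_{ai}|\le1/4$, then the error term is $O(\eta^2)$.
\end{lemma}
\begin{proof}
Put $X_a=c_{a,u_a}$, $Q=\sum_aX_a^2$ and $Q^*=\max_aX_a^2$. For a random transposition $\tau=(a\;b)$ we have $\E[(\partial_\tau h)^2]\lesssim\eta/n$, so $\|h\|^2\lesssim\eta$ by~\eqref{eq:poincare}. Since $\Pr[u_a=i,u_b=j]\le2p_ip_j$ for $a\neq b$,
\begin{equation}\label{eq:pairs}
 \E[(Q-Q^*)^2]\le\sum_{a\ne b}\E[X_a^2X_b^2]\le2\eta^2.
\end{equation}

Next consider $W=h^2-Q$, whose mean is $O(\eta)$. With $R=h-X_a-X_b$,
\[
 \partial_\tau W=2R\,\partial_\tau h+2\partial_\tau(X_aX_b).
\]
We claim that $\E[R^2\mid a,b,u_a,u_b]\lesssim\eta$. The other positions form a multislice whose masses are at most $2p_i$, so the conditional variance is $O(\eta)$ as before. The conditional mean is $\E[h]+\sum\Delta_{ri}c_{ri}$. Here $\Delta_{ri}=-p_i$ for $r\in\{a,b\}$, and otherwise $\Delta_{ri}=(2p_i-k_i)/(n-2)$, where $k_i$ counts the occurrences of $i$ among $u_a,u_b$. As $p_i\ge1/n$, we have $\sum\Delta_{ri}^2/p_i=O(1)$, and the claim follows by Cauchy--Schwarz.

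The claim and~\eqref{eq:pairs} give $\E[(\partial_\tau W)^2]\lesssim\eta^2/n$. Hence $\E[W^2]\lesssim\eta^2$, and $Z=|h^2-Q^*|$ satisfies $\E[Z^2]\lesssim\eta^2$. This proves the bound on $\E[h^4]$.

The difference $h^2-\dist(h,\Z)^2$ vanishes when $|h|\le1/2$, and is otherwise at most $2(h^2-1/4)$. If $Q^*\le1/4$, its expectation is therefore at most
\[
 2\E[Z1_{|h|>1/2}]\lesssim\eta\Pr[|h|>1/2]^{1/2}\lesssim\eta^{3/2}.
\]
If $Q^*\le1/16$, then $Z\ge3/16$ whenever $|h|>1/2$, and the expectation is $O(\E[Z^2])$.
\end{proof}

By subtracting row and column averages, every degree $1$ function can be put in the \emph{normal form} $h=\E[h]+\sum c_{ai}x_{ai}$, where $\sum_ip_ic_{ai}=0$ and $\sum_ac_{ai}=0$. Expanding the square gives $\sum p_ic_{ai}^2=\frac{n-1}{n}\Var[h]$.

\begin{lemma}\label{lem:round1}
If $n\ge4$, $h$ has degree $1$ and $\|h\|^2\le\eta\le1$, then there are integers $e_{ai}$ with $\sum p_ie_{ai}^2\le4\eta$ and $\|h-\sum e_{ai}x_{ai}\|^2\le\E[\dist(h,\Z)^2]+O(\eta^{3/2})$.
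\end{lemma}
\begin{proof}
Let $e_{ai}$ be a nearest integer to the normal form coefficient $c_{ai}$. Then $|e_{ai}|\le2|c_{ai}|$ and $|c_{ai}-e_{ai}|\le\min(|c_{ai}|,1/2)$. Subtracting $\sum e_{ai}x_{ai}$ moves the mean by at most $\sum p_ie_{ai}^2\le4\eta$. So Lemma~\ref{lem:small} applies to the difference, with $25\eta$ in place of $\eta$.
\end{proof}

\begin{lemma}\label{lem:crude}
A Boolean $F$ with $\|F^{>1}\|^2\le\epsilon$ is $O(\sqrt\epsilon)$-close to a Boolean dictator.
\end{lemma}
\begin{proof}
Lift $F$ to $S_n$ by giving colour $i$ to $\kappa_i$ of the values. By~\cite[Theorem 1.5]{Fil21}, if $\delta\le\E[F]\le1-\delta$ and $\delta\ge K\sqrt\epsilon$, for an absolute constant $K$, then the lift is $O(\epsilon/\delta)$-close to a dictator. Taking $\delta=K\sqrt\epsilon$, we see that in all cases it is $O(\sqrt\epsilon)$-close to a Boolean function $D$ of some $\pi(a)$ or of some $\pi^{-1}(b)$.

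In the first case the best such function depends only on the colour of $\pi(a)$. In the second case we are done, unless another value $b'$ has the colour of $b$. Then $F$ is equally close to the same function $D'$ of $\pi^{-1}(b')$. Since $\Pr[D\ne D']\ge2\Var[D]$, the function $D$ is $O(\sqrt\epsilon)$-close to a constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fkn}}

We may assume that $\epsilon$ is small. Otherwise take $g=0$ and $\cC=\emptyset$, noting that $\|f\|^2\le2+2\epsilon$. Lemma~\ref{lem:crude} gives a Boolean dictator $D$ which is $O(\sqrt\epsilon)$-close to $F$, or to the rounding of $f$. If $n\le3$ then it equals this function, and all parts follow. So let $n\ge4$.

\paragraph{Part (a).}
Apply Lemma~\ref{lem:round1} three times, starting with $h=f-D$. The squared norm drops from $O(\sqrt\epsilon)$ to $O(\epsilon^{3/4})$, then to $O(\epsilon)$, and then to $\epsilon+O(\epsilon^{3/2})$. The resulting approximation has the form
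\begin{equation}\label{eq:g}
 g=D+\sum e_{ai}x_{ai},\qquad e_{ai}\in\Z,\qquad\sum p_ie_{ai}^2\lesssim\sqrt\epsilon.
\end{equation}

\paragraph{Part (b).}
Apply (a) to $f=F^{\le1}$. By orthogonality, $\|F-g\|^2\le2\epsilon+O(\epsilon^{3/2})$.

The dictator $D$ is a sum over a set $\cC_0$ of cells lying on one line, that is, sharing a position or a colour of weight $1$. Exactly one cell of the line is present in each point. For each cell of the line, redefine $D$ to be $1$ there iff $D+e_{ai}\ge1$, and adjust $e_{ai}$ so that $g$ is unchanged. This does not increase $|e_{ai}|$. Now cells of $\cC_0$ have $e_{ai}\ge0$, and the other cells of the line have $e_{ai}\le0$. These properties survive replacing $F,g,D$ by $1-F,1-g,1-D$, so we may assume that $\E[D]\le1/2$.

Call a cell \emph{special} if $e_{ai}\ne0$, and \emph{negative} if $e_{ai}<0$. Let $\cC$ consist of $\cC_0$ and the cells with $e_{ai}>0$, and put $G=\min(N,1)$.

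Conditioning on one cell being present raises the probability of any other cell by a factor of at most $n/(n-1)$. If a special cell exists, then $1/n\lesssim\sqrt\epsilon$ by~\eqref{eq:g}. So, given that a particular negative cell is present, the event
\[
 \mathcal{E}:\quad\text{$D=0$ and exactly one special cell is present}
\]
has probability at least $1/2-O(\sqrt\epsilon)$. In this case $g=e_{ai}\le-1$, so $(F-g)^2\ge e_{ai}^2$. These cases are disjoint for different negative cells, whence
\begin{equation}\label{eq:neg}
 \sum_{e_{ai}<0}p_ie_{ai}^2\lesssim\epsilon.
\end{equation}

Consider $1_{F\ne G}-(F-g)^2$, which is always at most $1$. If no negative cell is present, then $g\geq0$ and $G=\min(g,1)$, so it is at most $0$. If a negative cell is present and $\mathcal{E}$ holds, then $G=0$ and $g\le-1$, so it is at most $-1$. Therefore
\[
 \Pr[F\ne G]-\|F-g\|^2\le\sum_{e_{ai}<0}p_i\bigl(1-2\Pr[\mathcal{E}\mid x_{ai}=1]\bigr)\lesssim\epsilon^{3/2}.
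\]
Finally, $Y=\sum_{e_{ai}<0}|e_{ai}|x_{ai}$ has $\E[Y^2]\lesssim\epsilon$ by~\eqref{eq:neg}, and $N\le g+Y$. Hence $N(N-1)\le2(N-1)_+^2\le2(|g-F|+Y)^2$, which has expectation $O(\epsilon)$.

\paragraph{Part (c).}
All masses are at least $\rho$, so~\eqref{eq:g} forces $g=D$. Thus $h=f-D$ has $\|h\|^2\lesssim\epsilon$, and its normal form coefficients satisfy $c_{ai}^2\le\|h\|^2/\rho\le1/16$. Lemma~\ref{lem:small} gives $\|h\|^2\le\epsilon+O(\epsilon^2)$ and $\E[h^4]\lesssim\|h\|^4/\rho$.

When $f=F^{\le1}$ we have $\Pr[F\ne D]\le\epsilon+\|h\|^2\lesssim\epsilon$. By H\"older's inequality,
\[
 \|h\|^2=\E[(F-D)h]\le\Pr[F\ne D]^{3/4}\E[h^4]^{1/4}\lesssim\epsilon^{3/4}\rho^{-1/4}\|h\|.
\]
So $\|h\|^2\lesssim\epsilon^{3/2}/\sqrt\rho$, as required.

\paragraph{Optimality.}
For (a), take three colours of masses $t^2$, $1/2-t^2$ and $1/2$, with $t$ small. Let $f=x_{11}/2+t(2x_{23}-1)$. Then $\epsilon=\E[\dist(f,\bits)^2]=\Theta(t^2)$, and $f$ rounds to $x_{11}x_{23}$. For $T=((1\;3),(2\;4))$, the difference $\partial_T(x_{11}x_{23})$ is nonzero with probability $\Omega(t^2)$, whereas $\partial_Tg=0$ if $g$ has degree $1$. So $g\ne x_{11}x_{23}$ with probability $\Omega(t^2)$. At such points an integer-valued $g$ has $(f-g)^2\ge\dist(f,\bits)^2+2t$. Hence $\|f-g\|^2\ge\epsilon+\Omega(\epsilon^{3/2})$.

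For (b), take a slice with $p_1=p$ small and $n\to\infty$. Let $F=x_{11}Z$, where $Z$ is a uniformly random Boolean function. Then $\|F^{>1}\|^2\le\|F-x_{11}/2\|^2=p/4$. There are only $2^{2n+1}$ candidate approximations, and exponentially many points have $x_{11}=1$. By Hoeffding's inequality, for some $Z$ all candidates are at distance at least $(1/2-o(1))p$ from $F$. \qed

\section{Kindler--Safra theorem}

We prove Theorem~\ref{thm:ks} by rounding one level at a time. In this section $T$ consists of random disjoint transpositions.

\begin{lemma}\label{lem:round}
Let $1\le k\le d$, and let $n$ be large in terms of $d$. If $f$ has degree $k$, then there is a degree $k$ polynomial $g$ with coefficients in $\frac1{k!}\Z$ such that for $|T|=k$,
\[
 \E[(\partial_T(f-g))^2]\lesssim\delta:=\E[\dist(\partial_Tf,\Z)^2].
\]
\end{lemma}
\begin{proof}
Let $c$ be the top tensor of $f$. Let $\cK$ be the space of tensors $\gamma$ with $\Box\gamma(B)=0$ for all feasible $B$. It contains the tensors supported on infeasible tuples, and those which do not depend on one of the $k$ positions or on one of the $k$ colours.

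Among all tensors $r=c-e-\gamma$, with $e$ integer-valued and $\gamma\in\cK$, choose one of least norm in $L_2(\mu)$. We do not require $e$ to be symmetric. The minimum is attained, since $\cK$ is a rational subspace. By minimality, $r$ vanishes on infeasible tuples.

For fixed $v'$, the tensor $v\mapsto\Box r(v,v')$ differs from $r$ by an element of $\cK$. Subtracting the nearest integers from it therefore gives another candidate for $r$. Averaging over $v'$,
\[
 \|r\|^2\le\E_{B\sim\mu}[\dist(\Box r(B),\Z)^2].
\]
For feasible $B$ we have $\Box r(B)\equiv\Box c(B)\pmod\Z$. So by~\eqref{eq:box}, feasible boxes contribute $O(\delta)$.

For infeasible $B$, bound the summand by $4^k$ times the sum of $r^2$ over the corners. Only feasible corners matter. Given one feasible corner, the other positions and colours are independent, and they make $B$ infeasible with probability $O(1/n)$. Indeed, each new position repeats an old one with probability at most $2k/n$, and at each step the colours already used up have total mass at most $2k/n$. Thus $\|r\|^2\lesssim\delta+\|r\|^2/n$, and so $\|r\|^2\lesssim\delta$.

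Let $g=\frac1{k!}\sum_ve(v)\prod_tx_{a_ti_t}$, summing over tuples with distinct positions. On such tuples its top tensor is the symmetrization of $e$. Both $c$ and $\cK$ are invariant under reordering the cells. Hence $\partial_T(f-g)=\Box\bar r(B)$, where $\bar r$ is the symmetrization of $r$. By~\eqref{eq:box}, the second moment of this quantity is $O(\|r\|^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ks}]
Suppose first that $n$ is bounded in terms of $d$, so that there are finitely many Boolean functions to consider. If the rounding of $f$ has degree $d$, take it as $g$. Otherwise $\epsilon\gtrsim1$, and $g=0$ works.

Now let $n$ be large, and put $M_k=\prod_{k<j\le d}j!$. We construct $f_d=f,f_{d-1},\dots,f_0$ such that $f_k$ has degree $k$ and
\begin{equation}\label{eq:inv}
 n^{|T|}\E\bigl[\dist(\partial_Tf_k,\tfrac1{M_k}\Z)^2\bigr]\lesssim\epsilon\qquad\text{for }0\le|T|\le k.
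\end{equation}
For $k=d$ this is Lemma~\ref{lem:cube}(b). Given $f_k$ with $k\geq1$, apply Lemma~\ref{lem:round} to $M_kf_k$. We obtain $g_k$ of degree $k$, with coefficients in $\frac1{M_{k-1}}\Z$, such that $n^k\E[(\partial_T(f_k-g_k))^2]\lesssim\epsilon$ for $|T|=k$. By Lemma~\ref{lem:level}, $h_k=(f_k-g_k)^{=k}$ satisfies $\|h_k\|^2\lesssim\epsilon$. Set $f_{k-1}=f_k-g_k-h_k$. Lemma~\ref{lem:cube}(a), applied to $h_k$, shows that~\eqref{eq:inv} is maintained.

The constant $f_0$ is within $O(\sqrt\epsilon)$ of some $g_0\in\frac1M\Z$. So $g=g_0+\dots+g_d$ satisfies $\|f-g\|^2\lesssim\epsilon$. For Boolean $F$, take $f=F^{\le d}$ and use $\Pr[F\ne g]\le M^2\|F-g\|^2$.

For the last claim, $w=g(g-1)$ is nonzero with probability $O(\epsilon)$. It suffices to show that if $w\ne0$, then this probability is $\Omega(\rho^{4d})$. This is clear if $n<4d$. Otherwise let $k\le2d$ be the exact degree of $w$. By Lemma~\ref{lem:level}, $\partial_Tw(u)\ne0$ for some $u$ and some $T$ of size $k$. By~\eqref{eq:top}, the same holds at all points which agree with $u$ on the support of $T$. These have measure $\Omega(\rho^{2k})$, and so $\Pr[w\ne0]\ge2^{-k}\Pr[\partial_Tw\ne0]\gtrsim\rho^{4d}$.
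\end{proof}

\section{Decision trees}

Call a pair $(L,m)$, with $L\ge\max(m,2d^2)$, \emph{admissible} if the following holds. Whenever a degree $d$ polynomial $P$ on $\bits^L$ differs from $P(0)$ at all points of weight $1$, it is non-Boolean at some point of weight at most $m$.

\begin{lemma}\label{lem:adm}
The pair $(2d^2+1,2d)$ is admissible, and so is $(L,m_d)$ for some $L=L(d)$.
\end{lemma}
\begin{proof}
If $P$ is Boolean up to weight $2d$, then $P(P-1)=0$ by (C3). So $P$ is Boolean with sensitivity $L$, and $L\le2d^2$ by (C2).

If $P$ is Boolean up to weight $m_d$ and $L$ is large, then Ramsey's theorem gives $m_d$ coordinates on which $P$ is symmetric, the others being set to zero. There $P(y)=Q(|y|)$ for a univariate $Q$ of degree at most $d$. Then $Q(0),\dots,Q(m_d)\in\bits$ and $Q(0)\ne Q(1)$, contrary to the definition of $m_d$.
\end{proof}

Fix one of these pairs. In the next two lemmas, $g$ has degree $d$ and values in $\frac1M\Z$, and $\beta=\E[\dist(g,\bits)^2]$. Note that $\Pr[g\notin\bits]\le M^2\beta$.

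\subsection{Approximate certificates}

Let $\cT$ be a random sequence of $\lfloor n/3\rfloor$ disjoint $3$-cycles. For a point $z$ and a set $H$ of positions, say that $\cT$ \emph{escapes} $H$ at $z$ if $g$ is nonconstant on the cube spanned by $z$ and the cycles of $\cT$ that avoid $H$. Let $H(z)$ minimize the probability of escape among sets of size at most $3dL$, and let $q(z)$ be the minimum.

\begin{lemma}\label{lem:cert}
$\E_z[q(z)^m]\lesssim\beta$.
\end{lemma}
\begin{proof}
Call an $m$-tuple of sequences \emph{bad} for $z$ if $g(z^\sigma)\notin\bits$ for some product $\sigma$ of at most $md$ disjoint cycles taken from them.

Fix $z$ with $q=q(z)>0$. For $t=1,\dots,L$, sample $\cT_t$ conditioned on escaping the union of the supports of $\sigma_1,\dots,\sigma_{t-1}$. By (C3), some product $\sigma_t$ of at most $d$ cycles of $\cT_t$ avoids these supports and has $g(z^{\sigma_t})\ne g(z)$. Admissibility, applied to the cube spanned by $z$ and $\sigma_1,\dots,\sigma_L$, shows that some $m$ of the $\cT_t$ form a bad tuple. So for some fixed $I$ of size $m$, the tuple $(\cT_t)_{t\in I}$ is bad with probability at least $1/\binom Lm$.

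Given the past, each $\cT_t$ has density at most $1/q$ with respect to the uniform distribution. Hence this tuple has density at most $q^{-m}$. It follows that $m$ independent uniform sequences are bad for $z$ with probability $\Omega(q(z)^m)$.

Now fix $m$ sequences, and let $z$ be random. Label the positions independently by random elements of $[m]$, and keep a cycle of the $t$'th sequence if its three positions have label $t$. The cycles kept are disjoint. If the tuple is bad for $z$, then all cycles of a witness are kept with probability at least $m^{-3md}$. In that case, by (C3), $g(g-1)$ is nonzero on at least a $4^{-d}$ fraction of the cube spanned by $z$ and the cycles kept. A random vertex of this cube is a uniform point of $\U$. So the tuple is bad for $z$ with probability $O(\Pr[g\notin\bits])=O(\beta)$. Comparing the two estimates proves the lemma.
\end{proof}

\subsection{Lowering the degree}

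The points consistent with a sequence $\omega$ of answers form a multislice on the unrevealed positions. We write $g_\omega$ for the restriction of $g$ to it.

\begin{lemma}\label{lem:step}
Let $1\le k\le d$ and $n\ge256d^4L$. There are queries revealing at most $120d^3L$ positions whose answers $\omega$ on a random point satisfy
\[
 \E_\omega\|(g_\omega)^{\ge k}\|^2\lesssim\Lambda:=\beta^{1/m}+\beta+\|g^{>k}\|^2.
\]
\end{lemma}
\begin{proof}
Let $\phi=g^{\le k}$, with top tensor $c$. For $T$ consisting of $k$ random disjoint $3$-cycles, put
\[
 A(z)=n^k\E_T\bigl[(\partial_T\phi(z))^2\,1_{T\text{ avoids }H(z)}\bigr].
\]
We claim that $\E[A(z)]\lesssim\Lambda$. Consider the sum of $(\partial_Tg(z))^2$ over the $k$-subsets $T$ of $\cT$ which avoid $H(z)$. It vanishes unless $\cT$ escapes $H(z)$, and it is always at most $K+(\Sigma-K)_+$, in the notation of Lemma~\ref{lem:cube}(c). By that lemma and Lemma~\ref{lem:cert}, its expectation is $O(\beta^{1/m}+\beta)$. Applying Lemma~\ref{lem:cube}(a) to $g^{>k}$ proves the claim.

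\emph{Choosing the queries.} Say that $z$ \emph{clashes} with a box $B$ if for some position $a$ of $B$, the colour $z_a$ appears in $B$ and has weight less than $4k$. A random $z$ clashes with a given box with probability at most $16k^3/n$. There are at most $n^{4k}$ boxes, and $n^{4k}(16k^3/n)^{8k}<1/2$ since $n\ge512k^6$. So by Markov's inequality there are points $z^1,\dots,z^{8k}$ with $\sum_sA(z^s)\lesssim\Lambda$ such that no box clashes with all of them.

For each $z$ in this list, query the positions in $H(z)$. Also query every colour which appears in $z$ inside $H(z)$, but fewer than $4k$ times outside $H(z)$. These colours have total weight at most $4k|H(z)|$. Altogether we reveal at most $8k(4k+1)\cdot3dL\le120d^3L\le n/2$ positions.

\emph{Expressing a box by $3$-cycles.} Fix the answers $\omega$, and let $B$ be a feasible box of the remaining multislice. Pick a point $z$ from the list which does not clash with $B$. Choose distinct positions $b_t,b'_t,r_t$, for $t\le k$, outside $H(z)$ and outside $B$, such that $z_{b_t}=i_t$ and $z_{b'_t}=i'_t$.

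Such a choice exists. Indeed, a colour of $B$ appearing in $z$ at least $4k$ times outside $H(z)$ has at least $2k$ available positions. Any other colour $i$ of $B$ does not appear inside $H(z)$, since it was not queried. So $\kappa_i<4k$, and all its $\kappa_i$ positions are available as there is no clash; this suffices because $B$ is feasible. When we choose the positions one at a time, a position of colour $i$ has at least $\max(1,\kappa_i-3dL-4k)\gtrsim\kappa_i$ options. So the number of choices is
\[
 \Omega\Bigl(n^k\prod_t\kappa_{i_t}\kappa_{i'_t}\Bigr)=\Omega(n^{5k}\mu(B)).
\]

The $3$-cycle $(a\;b\;r)$ changes the cells of $z$ by the formal sum
\[
 \theta(a,b,r)=(a,z_b)+(b,z_r)+(r,z_a)-(a,z_a)-(b,z_b)-(r,z_r).
\]
Only the first term involves both $a$ and $b$, so
\[
 \theta(a,b,r)-\theta(a',b,r)-\theta(a,b',r)+\theta(a',b',r)=(a,z_b)-(a',z_b)-(a,z_{b'})+(a',z_{b'}).
\]
By~\eqref{eq:top}, each choice therefore expresses $\Box c(B)$ as a signed sum of $4^k$ terms $\partial_T\phi(z)$, where $T$ consists of $k$ disjoint $3$-cycles avoiding $H(z)$.

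\emph{Summing over boxes.} Square this expression and average over the choices. Given $z$, the $5k$ positions involved determine $B$, and each $T$ arises from $O(n^{2k})$ such tuples of positions. Hence, summing over the feasible boxes of the remaining multislice,
\[
 \sum_B\mu(B)(\Box c(B))^2\lesssim n^{-3k}\sum_s\sum_{T\text{ avoids }H(z^s)}(\partial_T\phi(z^s))^2\lesssim n^{-k}\Lambda.
\]
At least $n/2$ positions remain, so a random box of the remaining multislice equals $B$ with probability $O(\mu(B))$. Lemma~\ref{lem:level} now gives $\|(\phi_\omega)^{=k}\|^2\lesssim\Lambda$ for every $\omega$. This proves the lemma, since $\phi_\omega$ has degree $k$ and $\E_\omega\|(g-\phi)_\omega\|^2=\|g^{>k}\|^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tree}}

We may assume that $\epsilon\le1$. Take $g$ from Theorem~\ref{thm:ks}, so that $\beta\lesssim\epsilon$. Apply Lemma~\ref{lem:step} with $k=d,d-1,\dots,1$, each time to the current restriction of $g$. If at some stage fewer than $256d^4L$ positions remain, reveal all of them instead. The depth is $O(d^4L)$.

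At every stage, the value of $\beta$ for the restriction averages to the original $\beta$. By Jensen's inequality and induction, after the round for $k$ we have $\E_\omega\|(g_\omega)^{\ge k}\|^2\lesssim\epsilon^{1/m}$. So at the leaves $\E_\omega\Var[g_\omega]\lesssim\epsilon^{1/m}$, and the same bound holds for $F$. Label each leaf by the majority value of $F$. The error is at most $2\E_\omega\Var[F_\omega]\lesssim\epsilon^{1/m}$. The two pairs in Lemma~\ref{lem:adm} give the two upper bounds.

For optimality, let $P$ attain $m=m_d$, and fix a small rational $t>0$. On $S_n$, let $N=\sum_{a\le tn}x_{aa}$, and let $F$ be the rounding of $P(N)$ to $\bits$. We have $\E[(N)_s]\le t^s$ and $(F-P(N))^2\lesssim\sum_{s=m}^{2d}(N)_s$. Hence $\|F^{>d}\|^2\lesssim t^m$.

Consider a tree of fixed depth, and let $n\to\infty$. The tree reveals a cell $(a,a)$ with probability $o(1)$. At any leaf where it has not, $\E[N]=t+o(1)$ and $\E[N(N-1)]=t^2+o(1)$. So $N=0$ and $N=1$ each have conditional probability at least $t-t^2-o(1)$. Since $P(0)\ne P(1)$, the tree errs with probability at least $t/2$. \qed

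\section{The symmetric group}

\subsection{Lower bounds}

We prove Theorem~\ref{thm:sn}(b). Let $N$ be as in the last example, let $y$ indicate that $\pi(n)$ is odd, and put $F=\min(N,1)\oplus y$. Then $\E[F]$ is close to $1/2$, and $F$ is $t^2$-close to the degree $2$ function $y+(1-2y)N$. If $G$ is Boolean of degree $d$, then $G\oplus y$ is a tree of bounded depth, by Theorem~\ref{thm:tree} with $\epsilon=0$. The argument above gives $\Pr[F\ne G]\ge t/2$ for large $n$. This proves the first claim.

Now let $d\ge3$, and let $R$ be a large even number. The construction of Ruzsa and Szemer\'edi~\cite{RS}, based on Behrend's sets, gives a tripartite graph on three copies of $[R]$ with the following properties. Every edge lies in exactly one triangle, and there are $\alpha R^2$ triangles, where $e^{-O(\sqrt{\log R})}\le\alpha\le1/100$.

For $v\in[R]^{d+1}$, let $s(v_1,v_2,v_3)$ be the number of edges among $v_1,v_2,v_3$, minus $1$. Let $y\in\bits$ be the parity of $v_4+\dots+v_{d+1}$. Define
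\[
 g_0=1_{s=-1}+ys,\qquad F_0=\min(g_0,1).
\]
The function $g_0$ is a sum of $d$-juntas. It is Boolean unless $v_1v_2v_3$ is a triangle and $y=1$, in which case it equals $2$. So $\|F_0-g_0\|^2\le\alpha/R$, and $|\E[F_0]-1/2|\le3\alpha$.

Suppose that $G_0$ is a Boolean sum of $d$-juntas, and let $\eta=\Pr[G_0\ne g_0]$. We claim that $\eta\gtrsim\alpha$. Choose a random odd value and a random even value for each of the last $d-2$ coordinates. Sum over the $2^{d-2}$ combinations with sign $2y-1$, and divide by $2^{d-3}$. This operation turns $g_0$ into $s$. It turns $G_0$ into a function $s'(v_1,v_2,v_3)$ which is a sum of $2$-juntas and satisfies $|s'|\le1$. For some choice of the values, $\Delta=s-s'$ is nonzero with probability $O(\eta)$.

Take a random triangle $v$ and an independent uniform $v'\in[R]^3$. Then $\Delta(v)\ge1$, while the alternating sum of $\Delta$ over the eight hybrids of $v$ and $v'$ vanishes. So $\Delta$ is nonzero at one of the seven other hybrids. Each of these keeps at most two coordinates of $v$. As the triangles are edge-disjoint, it has density at most $1/\alpha$. Thus $1\lesssim\eta/\alpha$, proving the claim. For large $R$, it follows that $\Pr[G_0\ne F_0]\gtrsim\alpha$.

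To move to $S_n$, let $n$ be a large multiple of $R$. Put $F(\pi)=F_0(v)$, where $v_a\equiv\pi(a)\pmod R$. The distribution of $v$ tends to uniform, so $1/3\le\E[F]\le2/3$ and $\|F^{>d}\|^2\le\epsilon:=1/R$.

Choose at random $d+1$ disjoint ordered blocks of $R$ rows, the $a$'th starting with row $a$. Choose at random $d+1$ disjoint blocks of $R$ columns, each containing every residue once. Match the remaining rows and columns at random. Let $\Phi(v)$ complete this matching by sending the rows of block $a$ to the columns of block $a$ with residues $v_a,v_a+1,\dots$, in that order. By symmetry, $\Phi(v)$ is uniform among the permutations with residues $v$.

Each $x_{ai}\circ\Phi$ depends on at most one coordinate of $v$. So if $G$ is Boolean of degree $d$, then $G\circ\Phi$ is a Boolean sum of $d$-juntas. Averaging over $\Phi$ gives $\Pr[F\ne G]\gtrsim\alpha\ge\exp(-O(\sqrt{\log(1/\epsilon)}))$. \qed

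\subsection{A removal lemma}

For a family $\cA$ of subsets of $[K]$, an \emph{$\cA$-sum} is a function on $[n]^K$ of the form $\sum_{A\in\cA}c_A(y_A)$, where the $c_A$ are real-valued.

\begin{lemma}\label{lem:removal}
For all $K$ and $\delta>0$ there is $\eta>0$ such that the following holds for all $n$ and $\cA$. If a Boolean function on $[n]^K$ agrees with an $\cA$-sum outside a set of measure $\eta$, then it is $\delta$-close to a Boolean $\cA$-sum.
\end{lemma}
\begin{proof}
Consider directed hypergraphs whose tuples of at most $K$ distinct vertices are coloured from a finite palette. Austin and Tao~\cite{AT} proved that for every hereditary property and every $\delta'>0$ there are $R$ and $\eta'>0$ as follows. Suppose that a hypergraph has at least $R$ vertices, and all but an $\eta'$ fraction of its $R$-vertex induced subhypergraphs have the property. Then some hypergraph with the property agrees with it on all but a $\delta'$ fraction of the $K$-sets of vertices.

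Use the vertex set $[K]\times[n]$, and colour each vertex by its part. Colour each tuple with vertex colours $1,\dots,K$ by the value of the function, and all other $K$-tuples by $0$. The property that the tuples with vertex colours $1,\dots,K$ define an $\cA$-sum is hereditary. A random set of $R$ vertices has it with probability at least $1-R^K\eta$. So for small $\eta$ the theorem applies, unless $Kn<R$, in which case the exceptional set is empty.

At most a $\delta'$ fraction of the vertices change colour. Replace each of them by a copy of an unchanged vertex from its original part. The result is a Boolean $\cA$-sum which is $O_K(\delta')$-close to the given function.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sn}(a)}

For bounded $n$, a small enough $\epsilon$ forces $F$ to have degree $d$. So we may assume that $n$ is large. We write $o(1)$ for quantities which tend to $0$ as $\epsilon\to0$ and $n\to\infty$, all other parameters being fixed. By Theorem~\ref{thm:tree}, $F$ is $o(1)$-close to a tree $\Gamma$ of depth at most $D=D(d)$. The plan is to view $\Gamma$ as a function of boundedly many variables, whose locations depend on one another, and then to apply Lemma~\ref{lem:removal}.

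\subsubsection{Passing to a product space}

A \emph{line} is a row or a column. Let $X$ be the space of all assignments of a value in $[n]$ to each of the $2n$ lines. A permutation $\pi$ gives the point of $X$ which assigns $\pi(a)$ to row $a$ and $\pi^{-1}(i)$ to column $i$. An answer $j$ to a line $\xi$ \emph{touches} both $\xi$ and the $j$'th line perpendicular to $\xi$.

We may assume that $\Gamma$ never queries a line touched by an earlier answer. Extend $\Gamma$ to $X$ by outputting $0$ as soon as the answers are inconsistent with all permutations.

On a random permutation, the answer to an untouched line is uniform among the untouched perpendicular lines. This gives the following coupling.
\begin{quote}
$(\ast)$ A procedure making at most $s$ queries sees the same answers on a random permutation and on a random point of $X$, except with probability $O(s^2/n)$ plus the probability, in $X$, that it makes a new query to a touched line.
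\end{quote}

Two points $x,x'\in X$ span a cube, in which each line takes its value from $x$ or from $x'$. We claim that for independent uniform $x,x'$,
\begin{equation}\label{eq:deg}
 \Pr[\Gamma\text{ has degree more than $d$ on this cube}]=o(1).
\end{equation}
First consider a random $2$-cube in $S_n$. On it $\Gamma$ is an ordinary decision tree, so its Fourier coefficients are multiples of $2^{-D}$. Its degree therefore exceeds $d$ with probability at most $4^D\|\Gamma-F^{\le d}\|^2=o(1)$.

Now explore $\Gamma$ on each of the two cubes, following both answers at every node. In $S_n$, exploring a line reveals its \emph{rectangle}, which consists of two swapped rows and their two columns. In $X$, let the rectangle of an explored line $\xi$ consist of $\xi$, a random parallel line, and the perpendicular lines $x_\xi$ and $x'_\xi$.

In $X$, an explored line lies in the rectangle of a different explored line with probability $O(1/n)$. Indeed, an answer read on the path to a node does not touch the line queried there, and an answer not read on that path is uniform given the path. Until this happens, the two explorations can be coupled with error $O(1/n)$ per step, and they produce the same Boolean function of the explored coordinates. There are fewer than $2^D$ steps, and~\eqref{eq:deg} follows.

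\subsubsection{Variables and addresses}

For a partial assignment $\omega$, let $w(\xi\mid\omega)$ be the probability that $\Gamma$ queries $\xi$ on a uniform extension of $\omega$ in $X$. Note that $\sum_\xi w(\xi\mid\omega)\le D$.

Fix a sequence $1=\theta_0>\theta_1>\dots>\theta_s>0$, with $s=\lceil D2^D/\delta\rceil$, in which each term is sufficiently small in terms of $d$, $\delta$ and its predecessor. A run of $\Gamma$ determines at most $D2^D$ numbers $w(\xi\mid\omega)$, where $\xi$ is one of its queries and $\omega$ is a subset of the earlier answers. So there are consecutive terms $\theta>\theta'$ such that with probability at least $1-\delta$, none of these numbers lies in $[\theta',\theta)$. We call such a run \emph{regular}.

Define \emph{variables} inductively as pairs $(A,j)$, where $A$ is a closed set of fewer than $D$ variables and $1\le j\le D/\theta$. Here a set is \emph{closed} if, together with each member $(A,j)$, it contains all of $A$. The set $\cV$ of variables has finite size $K=K(D,\theta)$. We order it by increasing $|A|$.

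Given $y\in[n]^{\cV}$, we assign lines, called \emph{addresses}, to some of the variables. A closed set $A$ is \emph{placed} if no two of its members have the same address. In that case, let $\omega_A$ assign $y_V$ to the address of each $V\in A$ that has one. For placed $A$, list in a fixed order the lines $\xi$, untouched by $\omega_A$, which satisfy
\[
 w(\xi\mid\omega_A)\ge\theta,\qquad w(\xi\mid\omega_B)<\theta'\quad\text{for all closed }B\subsetneq A.
\]
The address of $(A,j)$ is the $j$'th line on this list, if there is one. It depends only on $y_A$.

Let $y$ be uniform. Suppose that $V=(A,j)$, and that $B$ is a closed set with $A\not\subseteq B$. Then
\begin{equation}\label{eq:diffuse}
 \E[w(\text{address of }V\mid\omega_B)]\le\theta',
\end{equation}
where the term is taken to be $0$ unless $V$ has an address and $B$ is placed. To see this, condition on $y_A$, which fixes the address $\xi$. The assignment $\omega_B$ arises from $\omega_{A\cap B}$ by giving fresh uniform values to adaptively chosen lines. So the conditional expectation is at most $w(\xi\mid\omega_{A\cap B})<\theta'$.

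If distinct variables $(A,j)$ and $(B,j')$ share an address $\xi$, then $A\ne B$, say $A\not\subseteq B$, and $w(\xi\mid\omega_B)\ge\theta$. By~\eqref{eq:diffuse}, the probability of any such \emph{collision} is at most $K^2\theta'/\theta$.

\subsubsection{Repairing the function}

Let $z\in X$ be uniform and independent of $y$. For $I\subseteq\cV$, let $z^I$ be obtained from $z$ by writing $y_V$ at the address of each $V\in I$. In a collision, the earliest variable wins. Define
\[
 F_z(y)=\Gamma(z^{\cV})=\sum_{S\subseteq\cV}c_S,\qquad c_S=\sum_{I\subseteq S}(-1)^{|S\setminus I|}\Gamma(z^I).
\]
For fixed $z$ and closed $S$, the term $c_S$ depends only on $y_S$. Let $\cA$ be the family of closed sets of size at most $d$. We claim that $c_S=0$ for all $S\notin\cA$, except with probability $O_K(\theta'/\theta)+o(1)$.

Suppose that $|S|>d$. Write $y$ in the same way onto an independent copy of $z$. The resulting point $x$ is uniform and independent of $z$. In the absence of collisions, $c_S$ is either $0$ or a difference of order $|S|$ of $\Gamma$ on the cube spanned by $z$ and $x$. By~\eqref{eq:deg}, these differences all vanish with probability $1-o(1)$.

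To handle sets which are not closed, let $I^\circ$ be the largest closed subset of $I$. Every $V=(A,j)\in I\setminus I^\circ$ has $A\not\subseteq I^\circ$. Given $y$, if $I^\circ$ is placed then $z^{I^\circ}$ is a uniform extension of $\omega_{I^\circ}$. So by~\eqref{eq:diffuse}, the probability that $I^\circ$ is placed and $\Gamma$ queries the address of $V$ on $z^{I^\circ}$ is at most $\theta'$. Hence $\Gamma(z^I)=\Gamma(z^{I^\circ})$ for all $I$, except with probability $O_K(\theta'/\theta)$. If $S$ is not closed, then some $V\in S$ belongs to no closed subset of $S$. The terms $I$ and $I\cup\{V\}$ in $c_S$ then cancel. This proves the claim.

Since $K$ depends only on $D$ and $\theta$, we can choose $\theta'$, and then $\epsilon$ and $1/n$, so small that Markov's inequality and Lemma~\ref{lem:removal} give the following. For all but a $\delta$ fraction of the points $z$, the function $F_z$ is $\delta$-close to a Boolean $\cA$-sum $G_z$. For the other $z$, put $G_z=0$.

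\subsubsection{Completing the proof}

Let $y^0\in[n]^{\cV}$ be uniform and independent of $z$. Given $x\in X$, define $y(x)$ one variable at a time. Its entry at $V$ is the value of $x$ at the address of $V$, or $y^0_V$ if there is no address. Put $G(x)=G_z(y(x))$. For closed $A$, the entries $y(x)_A$ are found using at most $|A|$ queries. So for every $z$ and $y^0$, the restriction of $G$ to $S_n$ is a Boolean degree $d$ function.

For uniform $x$, the entries of $y(x)$ are independent and uniform until the first collision. So $y(x)$ can be coupled with a uniform $y$, except with probability $K^2\theta'/\theta\le\delta$.

If the run of $\Gamma$ on $x$ is regular, then all its queries are addresses. Indeed, suppose that its first $t$ answers form $\omega_{A'}$, for a closed set $A'$ of size $t$. The next query $\xi$ has $w(\xi\mid\omega_{A'})=1$. Choose a minimal closed $A\subseteq A'$ with $w(\xi\mid\omega_A)\ge\theta$. By regularity, $\xi$ is on the list of $A$, which has at most $D/\theta$ entries. So $\xi$ is the address of some $(A,j)$, and adding this variable to $A'$ continues the induction.

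If in addition there is no collision, then $\Gamma(x)=F_z(y(x))$. Hence the event
\[
 \text{$\Gamma$ queries only addresses, and }\Gamma(x)=G(x)
\]
has probability $1-O(\delta)$ over $x,z,y^0$.

Given $z$ and $y^0$, this event is determined by querying the addresses. The address of $(A,j)$ is untouched by $\omega_A$. For uniform $y$, it is also independent of the entries outside $A$. So these queries hit a touched line with probability at most $\delta+K^2/n$. By $(\ast)$, the event has probability $1-O(\delta)$ on a random permutation as well. For suitable $z$ and $y^0$ we conclude that $\Pr[F\ne G]=O(\delta)$, and rescaling $\delta$ completes the proof. \qed

\end{document}
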